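\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hhom}{\mathcal{H}om}
\newcommand{\eend}{\mathcal{E}nd}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
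\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sd}{sd}

\title{Universality of moduli spaces of equivariant bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve over $k=\overline{\F}_p$ and $\Gamma$ a finite group of automorphisms of $X$. If the action is tame, the moduli spaces of stable $\Gamma$-equivariant vector bundles are smooth, as they are over the complex numbers. We prove that in the wild case they can be arbitrary. For each $p$ there is a single pair $(X,\Gamma)$ such that every projective $k$-scheme is a union of connected components of one of these moduli spaces, and also of the fixed scheme of $\Gamma$ in a smooth projective moduli space of vector bundles over $X$. For any action with quotient of genus at least two, we also compare the singularities of the moduli spaces with those of modules of finite length over skew group rings. This shows that smoothness in all ranks characterizes tame actions, and it gives a condition on a single stabilizer which implies Murphy's law.
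\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective curve over an algebraically closed field $k$ and let $\Gamma$ be a finite group of automorphisms of $X$. A \textbf{$\Gamma$-equivariant bundle} is a vector bundle over $X$ together with a lift of the $\Gamma$-action. It is \textbf{stable} if all its proper non-zero invariant subbundles have smaller slope. We write $\Mm^s(X,n,\Gamma)$ for the moduli space of stable equivariant bundles of rank $n$.

Equivariant bundles are closely tied to fixed points. Suppose that $X$ has genus at least $2$ and that $\xi$ is a $\Gamma$-invariant line bundle of degree prime to $n$. Then $\Gamma$ acts on the smooth projective variety $\Mm(X,n,\xi)$ of stable bundles of rank $n$ and determinant $\xi$, and we may form the \textbf{fixed scheme} $\Mm(X,n,\xi)^{\Gamma}$.

Over the complex numbers, Barajas \cite{barajas} constructs projective moduli spaces of equivariant bundles, allowing any connected reductive structure group and a twist by automorphisms and a $2$-cocycle. The description of fixed point varieties is one of his motivations (see also \cite{barajas-fixed}), and he proposes the geometry of these moduli spaces as a subject for further study. The moduli problem makes sense in any characteristic; for vector bundles see Das--Majumder \cite{das-majumder}. If the action is \textbf{tame}, meaning that the stabilizers of the points of $X$ have order invertible in $k$, then equivariant bundles are parabolic bundles over $X/\Gamma$ and their deformations are unobstructed. This paper determines which projective schemes occur once tameness is dropped. From now on $p$ is a prime and $k=\overline{\F}_p$.

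\vspace{5pt}
{\bf Main Theorem} (Theorem \ref{th-main}). {\it There exist a curve $X$ over $k$ and a finite solvable group $\Gamma$ of automorphisms of $X$, depending only on $p$, with the following property. For every projective $k$-scheme $Z$ there are an integer $n$ and a $\Gamma$-invariant line bundle $\xi$ of degree prime to $n$ such that $Z$ is isomorphic to an open and closed subscheme of $\Mm(X,n,\xi)^{\Gamma}$, and to an open and closed subspace of $\Mm^s(X,n,\Gamma)$.}
\vspace{5pt}

The scheme $Z$ is recovered exactly, with its nilpotents and without any auxiliary smooth factor. For instance, every smooth connected projective variety over $k$ is a connected component of a fixed scheme for this one action, and so is the spectrum of every finite local $k$-algebra. Since the fixed schemes are themselves projective over $k$, nothing else can occur.

Singularities turn out to depend only on the action near the ramification points. In Theorem \ref{th-local} we describe them for an arbitrary action, with the following consequence.

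\vspace{5pt}
{\bf Corollary} (Corollary \ref{cor-general}). {\it Let $\Gamma$ be any finite group of automorphisms of a curve $X$ over $k$ such that $X/\Gamma$ has genus at least $2$.
\begin{enumerate}
\item The spaces $\Mm^s(X,n,\Gamma)$ are smooth for all $n$ if and only if the action is tame.
\item There is an integer $f_0$, depending only on $p$, for which the following holds. Suppose that some stabilizer $\Gamma_x$ has a Sylow $p$-subgroup of order at least $p^{f_0}$ whose non-trivial elements are all conjugate in $\Gamma_x$. Then every singularity type of finite type over $k$ occurs on some $\Mm^s(X,n,\Gamma)$.
\end{enumerate}}
\vspace{5pt}

The conclusion of (2) is \textbf{Murphy's law} in the sense of Vakil \cite{vakil}, taken over $k$.

The proof of the Main Theorem has three steps. First, we attach an equivariant bundle over a cyclic cover of $\PP^1$ to each module over the affine group $\F_q\rtimes\F_q^*$, preserving deformations and stability. Second, we show that representations of any finite quiver with commutativity relations are modules over this group for $q$ large. Third, we write down one quiver whose representations realize all projective schemes.

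The difficulty is that everything has to be chosen before $Z$. The equations of $Z$ are therefore stored in a bounded number of large permutation matrices, which the relations of the quiver force to be rigid. The stability condition must also be independent of $Z$, because it is built into the ramification of $X$. We obtain such a condition from the monotone expanders of Bourgain and Bourgain--Yehudayoff \cite{bourgain,BY}.

The paper is arranged as follows. Section \ref{section-bundles} introduces the moduli spaces and compares equivariant bundles with fixed points. Sections \ref{section-modules}, \ref{section-quivers} and \ref{section-parameter} carry out the three steps above. In Section \ref{section-main} we find the stability condition and prove the Main Theorem. Section \ref{section-general} treats arbitrary actions.

The closest earlier results come from two directions. For actions of algebraic tori in higher dimension, Murphy's law was proved by Payne \cite{payne} for toric vector bundles and by Schmiermann \cite{schmiermann} for fixed loci of Quot schemes, in both cases from Mn\"ev's universality theorem. In representation theory, work of Hille and Huisgen-Zimmermann \cite{hille,HZ} shows that every projective scheme is a moduli space of modules over an algebra which depends on the scheme. Reineke \cite{reineke} realizes every projective variety as a quiver Grassmannian, and Ringel \cite{ringel} does so over a fixed wild algebra. Like Hille and Reineke, we start from quadratic equations for $Z$. However, a quiver Grassmannian parametrizes submodules of a module which is held fixed, whereas in a moduli space the module is free to deform. This is why we need the rigidity of Section \ref{section-parameter}.

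Our results have some limits. They concern positive characteristic and the structure group $\mathrm{GL}_n$, with $n$ unbounded. The integer $q$ is large and we have not made it explicit. The method uses the subgroup $\F_q^*$ in an essential way, and we do not know whether the Main Theorem holds for a $p$-group or for a cyclic group.

\section{Equivariant bundles}\label{section-bundles}

Curves are smooth, connected and projective over $k$. Fix a curve $X$ and a finite group $\Gamma$ of automorphisms of $X$. The letter $A$ always denotes a local Artin $k$-algebra with residue field $k$ and maximal ideal $\mm_A$.

\subsection{Stable equivariant bundles}

\begin{definition}
An equivariant bundle $E$ over $X$ is \textbf{stable} if $\mu(F)<\mu(E)$ for every $\Gamma$-invariant subbundle $0\ne F\subsetneq E$, where $\mu=\deg/\rk$.
\end{definition}

The usual arguments apply to this notion. Equivariant bundles of rank $n$ form an algebraic stack, locally of finite type, because the forgetful morphism to the stack of vector bundles is affine and of finite type. Stability is an open condition, by properness of the $\Gamma$-fixed parts of Quot schemes. A non-zero equivariant map between stable equivariant bundles of the same slope is an isomorphism. Hence, on rigidifying the scalar automorphisms \cite[Section 5.1]{ACV}, we obtain a separated algebraic space $\Mm^s(X,n,\Gamma)$.

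We write $\Def(E)$ for the functor of equivariant deformations of $E$ over the rings $A$, and use the same notation for modules and for representations of quivers. All the deformation functors in this paper have hulls, by Schlessinger's criteria \cite{schlessinger}. If $E$ is stable, then $\Def(E)$ is pro-represented by the completed local ring of $\Mm^s(X,n,\Gamma)$ at $E$.

Two complete local $k$-algebras have the same \textbf{singularity type} if they become isomorphic after adjoining finitely many formal variables to each. The singularity type of a deformation functor is that of its hull. It is preserved by smooth morphisms of functors.

\subsection{Equivariant bundles vs fixed points}

Assume that $X$ has genus at least $2$ and let $\xi$ be a $\Gamma$-invariant line bundle of degree prime to $n$. Then $\Mm(X,n,\xi)$ is a fine moduli space \cite{seshadri}. Its fixed scheme is the closed subscheme representing the functor of $\Gamma$-invariant points.

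\begin{lemma}\label{lemma-fixed}
Assume that $p$ divides neither $n$ nor the order of the abelianization of $\Gamma$. Let $E$ be a stable equivariant bundle of rank $n$ and determinant $\xi$. Then the underlying bundle of $E$ is stable. Moreover, forgetting the $\Gamma$-action is a bijection from the set of elements of $\Def(E)(A)$ whose determinant is isomorphic to $\xi\otimes A$ as a line bundle, to the set of $A$-points of $\Mm(X,n,\xi)^{\Gamma}$ centred at $E$.
\end{lemma}
\begin{proof}
The Harder--Narasimhan filtration of the underlying bundle is $\Gamma$-invariant, hence trivial. So this bundle is semistable, and it is stable because its rank and degree are coprime.

Let $\Ee$ be a deformation of the underlying bundle which defines an $A$-point of the fixed scheme. Its automorphism group is $A^*$. For each $\gamma\in\Gamma$ we may choose an isomorphism $\gamma^*\Ee\cong\Ee$ lifting the given one for $E$. These form a twisted equivariant structure, with a $2$-cocycle $c$ valued in $1+\mm_A$. Since $\det\Ee\cong\xi\otimes A$ has an equivariant structure lifting that of $\det E$, the cocycle $c^n$ is a coboundary. The group $1+\mm_A$ is killed by a power of $p$, so $c$ is a coboundary as well. This proves surjectivity.

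Two equivariant structures on $\Ee$ lifting that of $E$ differ by a homomorphism $\Gamma\to1+\mm_A$, which is trivial by the assumption on $\Gamma$. This proves injectivity.
\end{proof}

\section{Modules over the affine group as equivariant bundles}\label{section-modules}

Fix a power $q=p^f>2$. Let $\Aff_q=\F_q\rtimes\F_q^*$ act on $\PP^1$ by $z\mapsto az+b$. It fixes $\infty$, and the stabilizer of $0$ is $\F_q^*$. We identify the characters of $\F_q^*$ with $\Z/(q-1)$ using the inclusion $\F_q\subset k$. Every finite-dimensional $k[\Aff_q]$-module has a weight decomposition $V=\bigoplus_{\chi\in\Z/(q-1)}V_\chi$.

Fix also non-negative integers $\theta_\chi$, not all zero, with maximum $\theta_{\max}$. For an $\F_q^*$-invariant subspace $U\subset V$ put $\theta(U):=\sum_\chi\theta_\chi\dim U_\chi$. The following is King's notion of stability \cite{king}.

\begin{definition}
A module $V$ is \textbf{$\theta$-stable} if $\theta(U)/\dim U<\theta(V)/\dim V$ for every submodule $0\ne U\subsetneq V$.
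\end{definition}

\subsection{The curve}\label{section-curve}

Choose an integer $e>q\theta_{\max}$ prime to $p$. The field of $\Aff_q$-invariants in $k(z)$ is generated by $h:=(z^q-z)^{q-1}$. Let $\phi:X\to\PP^1$ be the cover obtained by adjoining to $k(z)$ a root of order $(q-1)e$ of the function $h/(h-1)$. The zeros of $h-1$ are simple, so $\phi$ is Galois with cyclic group $\Gamma'$ of order $(q-1)e$, and it is totally ramified over these $q(q-1)$ points. In particular $X$ has genus at least $2$. Letting $\Aff_q$ fix the chosen root, we get a faithful action on $X$ of
\begin{equation*}
\Gamma:=\Aff_q\times\Gamma'.
\end{equation*}

The function $h$ vanishes to order $q-1$ at the points of $\F_q\subset\PP^1$, so $\phi$ has ramification index $e$ over them. Their reduced preimage is a $\Gamma$-invariant divisor $\Delta$ of degree $q(q-1)$. Fix a point $x\in\Delta$ over $0$ and a formal coordinate $s$ at $x$ with $s^e=z$. The stabilizer $\Gamma_x$ is an extension of $\F_q^*$ by the cyclic group $\Gamma'_x$ of order $e$. It acts on $s$ by a character which is faithful on $\Gamma'_x$.

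Let $V$ be an $\Aff_q$-module, with $\Gamma'$ acting trivially, and let $\Gamma$ act diagonally on $V\otimes k(X)$. Define $E(V)\subset V\otimes k(X)$ to be the $\Gamma$-invariant subsheaf which equals $V\otimes\oo_X$ away from $\Delta$ and whose completed stalk at $x$ is the $\Gamma_x$-invariant lattice
\begin{equation}\label{eq-lattice}
\bigoplus_\chi V_\chi\otimes s^{-\theta_\chi}k[[s]].
\end{equation}
This is an instance of the correspondence between parabolic and equivariant bundles at tame points \cite{biswas}. The same definition applies to a vector bundle $\Vv$ with an $\Aff_q$-action over a $k$-scheme. If the fibres of $\Vv$ have the same weight multiplicities as $V$, then
\begin{equation}\label{eq-det}
\det E(\Vv)=\det\Vv\boxtimes\oo_X(\theta(V)\Delta),\qquad \deg E(V)=q(q-1)\theta(V).
\end{equation}

\subsection{Deformations of modules as deformations of bundles}

\begin{proposition}\label{prop-def-bundle}
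The morphism $\Def(V)\to\Def(E(V))$ is an isomorphism. Moreover, $V$ is determined by the equivariant bundle $E(V)$.
\end{proposition}
\begin{proof}
Since $0\le\theta_\chi<e$, we have $(\phi_*E(\Vv))^{\Gamma'}=\Vv\otimes\oo_{\PP^1}$ for every deformation $\Vv$ of $V$. Hence $\Vv=H^0(E(\Vv))^{\Gamma'}$. This proves injectivity and the last assertion.

Let $\Ee$ be a deformation of $E(V)$ over $A$. The order of $\Gamma'$ is prime to $p$, so $\Ee_0:=(\phi_*\Ee)^{\Gamma'}$ is an $\Aff_q$-equivariant deformation of $V\otimes\oo_{\PP^1}$. As $H^1(\PP^1,\oo)=0$, we have $\Ee_0=\Vv\otimes\oo_{\PP^1}$, where $\Vv:=H^0(\Ee_0)$ is a deformation of $V$. The natural map $\phi^*\Ee_0\to\Ee$ is an isomorphism away from $\Delta$, because it is so modulo $\mm_A$. Thus $\Ee$ and $E(\Vv)$ are invariant subsheaves of $\Vv\otimes k(X)$, and it remains to compare them at $x$.

Choose a basis of $V$ consisting of vectors $v_j$ of weights $\chi_j$. Since $\Gamma_x$ has order prime to $p$, the basis $s^{-\theta_{\chi_j}}v_j$ of \eqref{eq-lattice} lifts to a basis $f_j$ of the completed stalk of $\Ee$ consisting of $\Gamma_x$-eigenvectors. Taking $\Gamma'_x$-invariants, the elements $g_j:=s^{\theta_{\chi_j}}f_j$ form a basis of $\Vv[[z]]$ over $A[[z]]$, and $g_j$ has weight $\chi_j$. So the constant terms $\tilde v_j$ of the $g_j$ form a basis of $\Vv$ with $\tilde v_j\in\Vv_{\chi_j}$. As $z=s^e$ and $\theta_{\chi_j}<e$,
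\begin{equation*}
f_j\in s^{-\theta_{\chi_j}}\tilde v_j+s\Vv[[s]].
\end{equation*}
By Nakayama's lemma the $f_j$ are also a basis of the completed stalk of $E(\Vv)$.
\end{proof}

\subsection{Stable modules as stable equivariant bundles}

\begin{proposition}\label{prop-stable-bundle}
If $V$ is $\theta$-stable, then $E(V)$ is a stable equivariant bundle.
\end{proposition}
\begin{proof}
Let $F'\subset E(V)$ be an invariant subbundle of rank $r$, with $0<r<\dim V$. By Galois descent of its generic fibre, there is an $\Aff_q$-invariant subbundle $F\subset V\otimes\oo_{\PP^1}$ such that $F'=\phi^*F$ away from $\Delta$. Write $\deg F=-\delta\le0$. The fibre $F_0\subset V$ is $\F_q^*$-invariant and the fibre $F_\infty\subset V$ is a submodule.

Choose a basis $g_1,\dots,g_r$ of the stalk of $F$ at $0$ consisting of vectors of weights $\chi_1,\dots,\chi_r$. The constant term of $g_j$ lies in $V_{\chi_j}$. Hence the sections $s^{-\theta_{\chi_j}}g_j$ lie in \eqref{eq-lattice} and are linearly independent in the fibre of $E(V)$ at $x$. They are therefore a local basis of $F'$, which gives
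\begin{equation*}
\deg F'=-(q-1)e\delta+q(q-1)\theta(F_0).
\end{equation*}

The submodule $H^0(\PP^1,F)\subset V$ is contained in both $F_0$ and $F_\infty$, and it has dimension at least $r-\delta$ by Riemann--Roch. Thus $\theta(F_0)\le\theta(F_\infty)+\theta_{\max}\delta$. Since $e>q\theta_{\max}$,
\begin{equation*}
\mu(F')\le q(q-1)\frac{\theta(F_\infty)}{r}<q(q-1)\frac{\theta(V)}{\dim V}=\mu(E(V)).\qedhere
\end{equation*}
\end{proof}

\section{Representations of quivers as modules over the affine group}\label{section-quivers}

A \textbf{representation} of a small category over a $k$-scheme is a functor from it to the vector bundles over that scheme. A \textbf{quiver with commutativity relations} is a finite quiver with finitely many relations, each of which equates two paths of positive length with the same endpoints. It presents a category, whose representations are those of the quiver which satisfy the relations.

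\subsection{Convex families}\label{section-convex}

\begin{definition}
A set $\Sigma$ of non-empty subsets of $\{1,\dots,\nu\}$ is a \textbf{convex family} if $\sigma\subset\sigma'\subset\sigma''$ and $\sigma,\sigma''\in\Sigma$ imply $\sigma'\in\Sigma$. We regard $\Sigma$ as a category whose morphisms are the inclusions, and we put $\wt(\sigma):=\sum_{i\in\sigma}p^{2i}$.
\end{definition}

The next lemma is a version of the dictionary between sheaves on a simplicial complex and squarefree modules \cite{yanagawa}.

\begin{lemma}\label{lemma-convex}
Let $q=p^f$ with $f\ge2\nu+3$. Over any $k$-scheme, representations $V$ of $\Sigma$ are equivalent to vector bundles with an $\Aff_q$-action whose weights lie in $\wt(\Sigma)$. The weight space of weight $\wt(\sigma)$ is $V(\sigma)$.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the augmentation ideal in the group algebra $k[\F_q]$ of the group of translations. Then $\mathfrak n/\mathfrak n^2=\F_q\otimes_{\F_p}k$ has weights $1,p,\dots,p^{f-1}$ under $\F_q^*$. Lift a basis of weight vectors to weight vectors $x_0,\dots,x_{f-1}\in\mathfrak n$. Every element of $\mathfrak n$ has $p$-th power zero, so counting dimensions gives $k[\F_q]=k[x_0,\dots,x_{f-1}]/(x_0^p,\dots,x_{f-1}^p)$. An $\Aff_q$-action is thus a $\Z/(q-1)$-grading together with commuting operators $x_l$ of degree $p^l$ such that $x_l^p=0$.

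We have $\wt(\sigma)<p^{f-2}$ and $\wt(\sigma)+p^l<q-1$, so congruences modulo $q-1$ between such numbers are equalities. The digits of $\wt(\sigma)$ in base $p$ are $0$ or $1$, and those in odd positions vanish. If the digit in position $l$ is $1$, then adding $p^l$ produces a digit $2$ when $p>2$, and a digit $1$ in an odd position when $p=2$. Consequently $\wt(\sigma)+p^l=\wt(\tau)$ if and only if $l=2i$ with $i\notin\sigma$ and $\tau=\sigma\cup\{i\}$.

If the weights lie in $\wt(\Sigma)$, the operators $x_l$ therefore amount to maps $V(\sigma)\to V(\sigma\cup\{i\})$ for $i\notin\sigma$, with both sets in $\Sigma$. Such operators have square zero. For distinct $i,j\notin\sigma$, both $x_{2i}x_{2j}$ and $x_{2j}x_{2i}$ vanish on $V(\sigma)$ unless $\sigma\cup\{i,j\}\in\Sigma$. In that case the two intermediate sets lie in $\Sigma$ by convexity, and the operators commute on $V(\sigma)$ exactly when the corresponding square commutes. These are the conditions for the maps to define a functor on $\Sigma$.
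\end{proof}

\subsection{Quivers as convex families}

We pass from quivers to convex families by iterated barycentric subdivision, a standard device for writing a category as a localization of a partially ordered set (compare \cite{barwick-kan}).

\begin{lemma}\label{lemma-subdivision}
Let $\Qq$ be a quiver with commutativity relations and $\Cc$ the category which it presents. There are a convex family $\Sigma$ and a functor $\pi:\Sigma\to\Cc$ with the following properties, where an inclusion is called \textbf{contracted} if $\pi$ sends it to an identity.
\begin{enumerate}
\item Over any $k$-scheme, $\pi^*$ is an equivalence from the representations of $\Cc$ to those representations of $\Sigma$ in which the contracted inclusions act by isomorphisms.
\item Any two elements of $\Sigma$ over the same vertex are joined by a chain of contracted inclusions, taken in either direction.
\item Every arrow of $\Qq$ is the image of an inclusion.
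\end{enumerate}
The numbers of elements of $\Sigma$ over the vertices of $\Qq$ may be prescribed to be any sufficiently large integers.
\end{lemma}
\begin{proof}
Let $B$ be a finite semi-simplicial set of dimension at most $2$. Denote by $\Cat(B)$ the category generated by its vertices and edges, with one relation $a_{02}=a_{12}a_{01}$ for each triangle with edges $a_{01},a_{12},a_{02}$. Denote by $\sd B$ the category whose objects are the simplices of $B$ and whose morphisms $\sigma\to\tau$ are the face operators exhibiting $\sigma$ as a face of $\tau$. There is a functor $\epsilon:\sd B\to\Cat(B)$ sending a simplex to its last vertex. It sends a morphism $\iota:\sigma\to\tau$ to the identity if $\iota$ preserves the last vertex, and otherwise to the edge of $\tau$ joining the last vertex of the face $\sigma$ to the last vertex of $\tau$.

Let $V$ be a representation of $\sd B$ which inverts the morphisms preserving the last vertex. For each $\sigma$, the inclusion of the last vertex gives an isomorphism $j_\sigma:V(\epsilon(\sigma))\to V(\sigma)$. Put $\rho(v):=V(v)$ for a vertex $v$. For an edge $a$, let $\rho(a)$ be the map induced by the inclusion of its first vertex, followed by $j_a^{-1}$. Then
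\begin{equation*}
j_\tau^{-1}V(\iota)j_\sigma=\rho(\epsilon(\iota))\qquad\text{for every }\iota:\sigma\to\tau.
\end{equation*}
This is clear if $\iota$ preserves the last vertex. Otherwise it holds because the inclusion in $\tau$ of the last vertex of $\sigma$ factors through the edge $\epsilon(\iota)$. Applying the formula to the first vertex, the edge $a_{01}$ and the whole of a triangle gives $\rho(a_{02})=\rho(a_{12})\rho(a_{01})$. So $\rho$ is a representation of $\Cat(B)$ with $V\cong\epsilon^*\rho$, and this construction is quasi-inverse to $\epsilon^*$. Note also that every edge of $B$ is the image of a morphism of $\sd B$.

We apply this three times. Let $B_0$ have the vertices of $\Qq$. Its edges are the morphisms of $\Cc$ given by arrows, or by initial subpaths of positive length of the sides of the relations, including the full sides. For each such subpath of length at least $2$, add a triangle expressing it as the previous subpath followed by an arrow. Then $\Cat(B_0)=\Cc$. For $i=0,1$ let $B_{i+1}$ consist of the strings of composable non-identity morphisms of $\sd B_i$. It has dimension at most $2$, and $\Cat(B_{i+1})=\sd B_i$.

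The vertices of each simplex of $B_1$ are distinct, so $\sd B_1$ is a partially ordered set and $B_2$ is a simplicial complex. Hence $\Sigma:=\sd B_2$ is a convex family. Let $\pi$ be the composition
\begin{equation*}
\sd B_2\to\sd B_1\to\sd B_0\to\Cc.
\end{equation*}
The first two functors are surjective on morphisms, which gives (3). It also shows that a representation inverting the contracted inclusions descends through the three functors in turn, which gives (1). For (2), at each stage a simplex is joined to its last vertex by a contracted morphism, and a non-identity contracted morphism of $\sd B_i$ is an edge of $B_{i+1}$ which is joined in this way to both of its vertices.

Finally, over each vertex of $\Qq$ lies a singleton $\{i\}\in\Sigma$. Take a new index $i'$, add the set $\{i,i'\}$ to $\Sigma$ without adding $\{i'\}$, and let $\pi$ contract the inclusion $\{i\}\subset\{i,i'\}$. This preserves convexity and (1)--(3), and it adds one element over the given vertex.
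\end{proof}

\section{The parameter space}\label{section-parameter}

In this section we construct one quiver, depending only on $p$, such that every projective scheme parametrizes a family of its representations which is universal at each point. We use the following result.

\begin{theorem}[Bourgain \cite{bourgain}, Bourgain--Yehudayoff \cite{BY}]\label{th-expanders}
There are constants $c>0$ and $d$ such that, for every sufficiently large $w$, there are subsets $\Omega_i\subset\{1,\dots,w\}$ and strictly increasing maps $\psi_i:\Omega_i\to\{1,\dots,w\}$, for $1\le i\le d$, with
\begin{equation*}
\Big|\bigcup_i\psi_i(J\cap\Omega_i)\Big|\ge(1+c)|J|\qquad\text{for all }J\subset\{1,\dots,w\}\text{ with }|J|\le w/2.
\end{equation*}
\end{theorem}

After doubling $d$ we may assume that the inverse of each $\psi_i$ is again one of the $\psi_j$. Fix $c$ and $d$, and put $\ell:=p+1$. Thus $\ell\ge3$ and $\ell$ is prime to $p$.

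\subsection{The quiver}\label{section-quiver}

Let $\Qq$ have five vertices $W,K,H,L_1,L_2$ and the following arrows.
\begin{itemize}
\item Loops $S,S',R,Q,T_1,\dots,T_d$ at $W$, called \textbf{permutation loops}.
\item Loops $D,D',D_1,\dots,D_d$ at $W$, and one further loop $D_G$ at $W$ for each permutation loop $G$. These are called \textbf{diagonal loops}.
\item Loops $D'_K,S'_K$ at $K$ and a loop $R_H$ at $H$.
\item Arrows $\kappa:K\to W$, $\eta:H\to W$, $u:L_1\to W$, $y:L_2\to W$, $y_K:L_2\to K$ and $y_H:L_2\to H$.
\end{itemize}
The relations say that $D$ commutes with every diagonal loop, and that
\begin{gather}
Gu=u,\qquad D_GG=GD\qquad\text{for every permutation loop }G,\label{eq-rel-perm}\\
SD=D^pS,\qquad S'D'=(D')^pS',\qquad D_i^{\ell+1}=D_i\quad(1\le i\le d),\label{eq-rel-diag}\\
D'\kappa=\kappa D'_K,\qquad S'\kappa=\kappa S'_K,\qquad R\eta=\eta R_H,\label{eq-rel-sub}\\
y=\kappa y_K=\eta y_H=Qy.\label{eq-rel-line}
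\end{gather}
We use the same letters for the spaces and maps of a representation.

\subsection{Projective schemes as families of representations}\label{section-family}

Let $m\ge2$ and let $Z\subset\PP^{m-1}$ be a closed subscheme defined by quadrics with coefficients in $\F_p$. Replacing each monomial $v_iv_j$ by the entry $y_{ij}$ of a symmetric matrix, the quadrics define a linear space $\Bb$ of symmetric $m\times m$ matrices. As a scheme,
\begin{equation}\label{eq-Z}
Z=\{[v]\in\PP^{m-1}\;:\;vv^t\in\Bb\}.
\end{equation}

\begin{lemma}\label{lemma-equations}
For every sufficiently large $w$ there are a set $\Omega\supset\{1,\dots,m\}^2$ with $w$ elements and permutations $R,Q$ of $\Omega$, with $R^\ell=1$, satisfying the following. Let $H\subset k^\Omega$ be the sum of the eigenspaces of $R$ with eigenvalue different from $1$. Then $\dim H$ does not depend on $w$, and the projection $k^\Omega\to k^{m\times m}$ maps $H\cap\ker(Q-1)$ isomorphically onto $\Bb$.
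\end{lemma}
\begin{proof}
We use two kinds of equation: a variable is zero, or the sum of $\ell$ variables, possibly repeated, is zero. Start with the variables $y_{ij}$ and a new variable $o$ with the equation $o=0$. Padding with copies of $o$, we may introduce a new variable equal to $-a$ or to $-a-b$ for any earlier variables $a,b$. Repeating this, we may introduce a variable equal to any $\F_p$-linear form in the $y_{ij}$. Do so for a set of linear forms defining $\Bb$ in $k^{m\times m}$, and set the resulting variables equal to zero. Introduce also each $-y_{ij}$, so that every variable occurs in an equation. The solutions of this system project isomorphically onto $\Bb$.

Let $\Omega$ be the set of occurrences of variables in the equations, and identify $(i,j)$ with one occurrence of $y_{ij}$. Let $R$ permute cyclically the occurrences within each equation, and let $Q$ permute cyclically the occurrences of each variable. A vector is fixed by $Q$ exactly when it comes from an assignment of values to the variables. It lies in $H$ exactly when its sum over each $R$-orbit vanishes, because $\ell$ is prime to $p$. So $H\cap\ker(Q-1)$ is the space of solutions. Adding to $\Omega$ points fixed by $R$ and $Q$ changes neither this space nor $H$.
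\end{proof}

Take $w\ge2$ so large that Lemma \ref{lemma-equations} and Theorem \ref{th-expanders} apply, and number the elements of $\Omega$ from $1$ to $w$. Put $W:=k^\Omega$, with basis $(e_a)_{a\in\Omega}$, and let $R,Q,H$ be as in the lemma. Define the other loops at $W$ as follows.
\begin{itemize}
\item Choose $\alpha\in k$ of degree $w$ over $\F_p$. Put $De_a:=\alpha^{p^a}e_a$ and $Se_a:=e_{a-1}$, with indices modulo $w$.
\item Choose $\beta\in k$ of degree $m$ over $\F_p$. Put $D'e_{(i,j)}:=\beta^{p^j}e_{(i,j)}$ and $S'e_{(i,j)}:=e_{(i,j-1)}$, with $j$ modulo $m$. Let $D'$ and $S'$ fix the remaining basis vectors.
\item Let $T_i$ be a permutation of $\Omega$ extending $\psi_i$. Choose a primitive $\ell$-th root of unity $\zeta$, and put $D_ie_a:=\zeta e_a$ for $a\in\Omega_i$ and $D_ie_a:=e_a$ otherwise.
\item Put $D_G:=GDG^{-1}$ for each permutation loop $G$.
\end{itemize}
All these maps are invertible. Let $L_1\subset W$ be spanned by $\sum_ae_a$. For a point $[v]\in Z$, put
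\begin{equation}\label{eq-K}
K_v:=\Big\langle\sum_iv_ie_{(i,j)}\;:\;1\le j\le m\Big\rangle\oplus\big\langle e_a\;:\;a\notin\{1,\dots,m\}^2\big\rangle,
\end{equation}
and let $L_{2,v}$ be the line in $H\cap\ker(Q-1)$ which projects to the span of $vv^t$. It is contained in $K_v$. Taking inclusions and restrictions for the remaining arrows, we obtain a representation $\rho_v$ of $\Qq$ which satisfies all the relations. With $v$ a local generator of $\oo_Z(-1)$, the same formulae define a representation $\rho$ over $Z$.

\subsection{Deformations of the representations}

\begin{proposition}\label{prop-rigid}
For each closed point $[v]\in Z$, the family $\rho$ induces a bijection from the $A$-points of $Z$ centred at $[v]$ to $\Def(\rho_v)(A)$. Distinct closed points of $Z$ give non-isomorphic representations.
\end{proposition}
\begin{proof}
Consider a deformation of $\rho_v$ over $A$, with modules $W_A,K_A,H_A,L_{1,A},L_{2,A}$. The eigenvalues of $D$ are distinct modulo $\mm_A$, so $W_A$ is the direct sum of free eigenmodules of rank one, labelled by $\Omega$. Choose a generator of $L_{1,A}$ lifting $\sum_ae_a$, and denote again by $e_a$ the components of its image under $u$. They form a basis of $W_A$, determined up to a common scalar. We first show that all the loops at $W$ have the same matrices in this basis as in $\rho_v$.

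The diagonal loops commute with $D$, and the differences of the eigenvalues of $D$ are units, so their matrices are diagonal. Let $G$ be a permutation loop, lifting the permutation $g$. By \eqref{eq-rel-perm}, $((D_G)_{bb}-D_{aa})G_{ba}=0$, and the first factor is a unit unless $b=g(a)$. So $Ge_a$ is a multiple of $e_{g(a)}$, and the relation $Gu=u$ forces $Ge_a=e_{g(a)}$. Now \eqref{eq-rel-diag} shows that the diagonal entries of $D$, $D'$ and $D_i$ are roots of $t^{p^w}-t$, $t^{p^m}-t$ and $t^{\ell+1}-t$, respectively. These polynomials are separable, so the entries lie in $k$. The same then holds for $D_G=GDG^{-1}$.

The maps $\kappa,\eta,y$ are injective modulo $\mm_A$, so they identify $K_A,H_A,L_{2,A}$ with direct summands of $W_A$. These summands determine the remaining arrows, by \eqref{eq-rel-sub} and \eqref{eq-rel-line}.

The summand $H_A$ is $R$-invariant, so it is the direct sum of its intersections with the eigenmodules of $R$. Each intersection is a summand of rank zero or of full rank, as we see modulo $\mm_A$. Hence $H_A=H\otimes A$.

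In the same way, $K_A$ is the direct sum of its intersections with the eigenmodules of $D'$. It contains the eigenmodule with eigenvalue $1$, and it meets each column $\langle e_{(1,j)},\dots,e_{(m,j)}\rangle$ in a summand of rank one. These summands correspond to each other under $S'$. So $K_A=K_{\tilde v}$ as in \eqref{eq-K}, for a unique point $[\tilde v]\in\PP^{m-1}(A)$ lifting $[v]$.

By \eqref{eq-rel-line}, a generator of $L_{2,A}$ lies in $K_A$ and in $(H\cap\ker(Q-1))\otimes A$. It therefore projects to a matrix $\tilde v(v')^t\in\Bb\otimes A$ which is non-zero modulo $\mm_A$. This matrix is symmetric and $\tilde v$ has a unit entry, so $v'$ is a unit multiple of $\tilde v$. By \eqref{eq-Z} we get $[\tilde v]\in Z(A)$, and the deformation is the pullback of $\rho$ by $[\tilde v]$.

Finally, $[\tilde v]$ was read off from $K_A$ in a basis which is canonical up to a common scalar. It thus depends only on the isomorphism class of the representation. This proves injectivity and, taking $A=k$, the last assertion.
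\end{proof}

\section{The moduli space for the affine group}\label{section-main}

Apply Lemma \ref{lemma-subdivision} to the quiver of Section \ref{section-quiver}. We choose $\Sigma$ with $b$ elements over each of $W,K,H,L_1$ and $b+1$ elements over $L_2$, where $b\ge2$ is a power of $2$. This choice depends only on $p$. Given $Z$ and $w$ as in Section \ref{section-family}, put $V_v:=\pi^*\rho_v$. Since $\dim K_v=w-m^2+m$, its total dimension is
\begin{equation}\label{eq-n}
n=2bw+n_0,\qquad n_0:=b(m-m^2+\dim H+2)+1.
\end{equation}
The integer $n_0$ is odd and does not depend on $w$.

\subsection{Expansion vs stability}

The proof of the next lemma uses the leading index argument of Dvir--Shpilka \cite{dvir-shpilka}.

\begin{lemma}\label{lemma-expansion}
Let $W'\subset W''\subset W$ be subspaces such that $GW'\subset W''$ for every loop $G$ at $W$ in $\rho_v$. Then
\begin{equation*}
\min(\dim W',\,w-\dim W')\le c'\dim(W''/W'),\qquad\text{where } c':=(d+1)(1+c)/c.
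\end{equation*}
\end{lemma}
\begin{proof}
The operator $\Psi_i:=(\zeta-1)^{-1}T_i(D_i-1)$ sends $e_a$ to $e_{\psi_i(a)}$ for $a\in\Omega_i$, and to $0$ otherwise. Put $\widehat W:=W'+\sum_i\Psi_iW'$. We have $\widehat W\subset W''+\sum_iT_iW''$ and $T_iW'\subset W''$, so
\begin{equation}\label{eq-hat}
\dim(\widehat W/W')\le(d+1)\dim(W''/W').
\end{equation}

The leading index of a non-zero vector is the largest $a$ such that the coefficient of $e_a$ is non-zero. Let $J\subset\widehat J$ be the sets of leading indices of vectors in $W'$ and in $\widehat W$. Then $|J|=\dim W'$ and $|\widehat J|=\dim\widehat W$. Since $\psi_i$ is strictly increasing, $\psi_i(J\cap\Omega_i)\subset\widehat J$.

If $|J|\le w/2$, Theorem \ref{th-expanders} gives $|\widehat J|-|J|\ge c|J|$. Suppose that $|J|>w/2$. Our family of maps is closed under inverses, so no $\psi_i$ sends a point outside $\widehat J$ into $J$. Applying Theorem \ref{th-expanders} to the complement of $\widehat J$ gives $(1+c)(w-|\widehat J|)\le w-|J|$, that is, $|\widehat J|-|J|\ge\frac{c}{1+c}(w-|J|)$. In both cases the lemma follows from \eqref{eq-hat}.
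\end{proof}

For integers $(\theta_\sigma)_{\sigma\in\Sigma}$ and a representation $U$ of $\Sigma$, write $\theta(U):=\sum_\sigma\theta_\sigma\dim U(\sigma)$, and define $\theta$-stability as in Section \ref{section-modules}.

\begin{proposition}\label{prop-theta}
There are non-negative integers $\theta_\sigma$, depending only on $p$, such that for all $Z$ and $w$ and every closed point $[v]\in Z$, the representation $V_v$ is $\theta$-stable and $n$ does not divide $\theta(V_v)$.
\end{proposition}
\begin{proof}
Write $V=V_v$. Let $\mathcal A$ be the set of strict inclusions $\sigma\subset\tau$ in $\Sigma$ which are contracted or have both ends over $W$. These act on $V$ by isomorphisms, because every path from $W$ to $W$ is a product of loops at $W$. For a subrepresentation $U\subset V$ put
\begin{equation*}
\delta(U):=\sum_{(\sigma\subset\tau)\in\mathcal A}\big(\dim U(\tau)-\dim U(\sigma)\big).
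\end{equation*}
Every term is non-negative, and $\delta(V)=0$. Write $\dim U=\dim_WU+\dim_*U$, where the first summand comes from the elements of $\Sigma$ over $W$ and the second from all the others. Fix an integer $\lambda\ge|\Sigma|(c'+2)$ and set
\begin{equation*}
\theta_0(U):=\dim_*U-\lambda\delta(U),\qquad\theta(U):=\theta_0(U)+\lambda|\mathcal A|\dim U.
\end{equation*}
Then $\theta$ is a linear function of the dimension vector, with non-negative integer coefficients which depend only on $p$. We have $0<\theta_0(V)=\dim_*V<n$, so $n$ does not divide $\theta(V)$. It remains to show that
\begin{equation}\label{eq-goal}
\theta_0(U)<\frac{\theta_0(V)}{n}\dim U\qquad\text{whenever }0\ne U\subsetneq V.
\end{equation}

Let $a$ be a vertex of $\Qq$. The spaces $U(\sigma)$ with $\sigma$ over $a$ all lie in $\rho_v(a)$. Denote their intersection by $U'_a$ and their sum by $U''_a$. By Lemma \ref{lemma-subdivision}(2) we can list these $\sigma$ so that each one after the first is joined to an earlier one by a contracted inclusion. At each step the new subspace contains, or is contained in, an earlier one. So the sum grows or the intersection shrinks, by at most the corresponding term of $\delta(U)$. Hence
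\begin{equation*}
\dim(U''_a/U'_a)\le\delta(U).
\end{equation*}
By Lemma \ref{lemma-subdivision}(3), every arrow $a\to a'$ maps $U'_a$ into $U''_{a'}$. Put $w':=\dim U'_W$. Each of the other four vertices has an injective arrow to $W$, so
\begin{equation}\label{eq-size}
\dim U\le|\Sigma|(w'+2\delta(U)).
\end{equation}
Moreover, Lemma \ref{lemma-expansion} gives $\min(w',w-w')\le c'\delta(U)$.

If $w'\le w/2$, then \eqref{eq-size} gives $\dim U\le\lambda\delta(U)$. Thus $\theta_0(U)\le0$, and \eqref{eq-goal} holds because $\theta_0(V)>0$.

If $w'>w/2$, then $\dim_W(V/U)\le|\Sigma|(w-w')\le\lambda\delta(U)$. Therefore
\begin{equation*}
\theta_0(V)-\theta_0(U)=\dim_*(V/U)+\lambda\delta(U)\ge\dim(V/U)>\frac{\theta_0(V)}{n}\dim(V/U),
\end{equation*}
which is again \eqref{eq-goal}.
\end{proof}

\subsection{The moduli space}

We can now make the remaining choices. Say that $\Sigma$ consists of subsets of $\{1,\dots,\nu\}$, and put $q:=p^{2\nu+3}$. Define $\theta_\chi:=\theta_\sigma$ if $\chi=\wt(\sigma)$, and $\theta_\chi:=0$ for all other $\chi$. Choose $e$, and let $X$ and $\Gamma$ be as in Section \ref{section-curve}. All these data depend only on $p$.

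\begin{theorem}\label{th-main}
For every projective $k$-scheme $Z$ there are a prime $n$ and a $\Gamma$-invariant line bundle $\xi$ over $X$, of degree prime to $n$, such that $Z$ is isomorphic to an open and closed subscheme of $\Mm(X,n,\xi)^{\Gamma}$, and to an open and closed subspace of $\Mm^s(X,n,\Gamma)$.
\end{theorem}
\begin{proof}
We may assume that $Z$ is non-empty. It has a projective model $Z_0$ over a finite field. Regarded as a scheme over $\F_p$, the model is still projective, and $Z$ is open and closed in $Z_0\otimes_{\F_p}k$. So we may assume that $Z$ is defined over $\F_p$. After a Veronese embedding it is cut out by quadrics, and Section \ref{section-family} applies.

By \eqref{eq-n} and Dirichlet's theorem on primes in arithmetic progressions, we may choose $w$ so that $n$ is a prime larger than $|\Gamma|$. By Lemma \ref{lemma-convex}, $\Vv:=\pi^*\rho$ is a family of $\Aff_q$-modules over $Z$. By Propositions \ref{prop-theta} and \ref{prop-stable-bundle}, $E(\Vv)$ is a family of stable equivariant bundles $E_v:=E(V_v)$ of rank $n$. Put $\xi:=\oo_X(\theta(V_v)\Delta)$, which does not depend on $v$. Its degree $q(q-1)\theta(V_v)$ is prime to $n$. The abelianization of $\Gamma$ is $\F_q^*\times\Gamma'$, so Lemma \ref{lemma-fixed} applies. Using \eqref{eq-det}, we obtain morphisms
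\begin{equation*}
Z\to\Mm^s(X,n,\Gamma)\qquad\text{and}\qquad Z\to\Mm(X,n,\xi)^{\Gamma}.
\end{equation*}

Let $[v]$ be a closed point of $Z$. A deformation of the $\Aff_q$-module $V_v$ has the same weights as $V_v$, so it is a representation of $\Sigma$, and the contracted inclusions still act by isomorphisms. Lemmas \ref{lemma-convex} and \ref{lemma-subdivision} and Proposition \ref{prop-def-bundle} therefore give
\begin{equation}\label{eq-defs}
\Def(\rho_v)\cong\Def(V_v)\cong\Def(E_v).
\end{equation}
By Proposition \ref{prop-rigid}, the first morphism induces isomorphisms on completed local rings. In particular all deformations of $E_v$ come from $Z$, so they have constant determinant by \eqref{eq-det}. By Lemma \ref{lemma-fixed}, the second morphism also induces isomorphisms on completed local rings. Thus both morphisms are \'etale.

Suppose that $E_v$ and $E_{v'}$ have isomorphic underlying bundles. These are stable, so $E_v\cong E_{v'}\otimes\chi$ equivariantly for a character $\chi$ of $\Gamma$. By \eqref{eq-det} the equivariant line bundles $\det E_v$ and $\det E_{v'}$ are isomorphic, since a character of $\Aff_q$ is determined by its weight. So $\chi^n=1$, and $\chi=1$ because $n$ is prime to $|\Gamma|$. Then $V_v\cong V_{v'}$ by Proposition \ref{prop-def-bundle}, hence $\rho_v\cong\rho_{v'}$, and $[v]=[v']$ by Proposition \ref{prop-rigid}.

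Both morphisms are thus \'etale and injective on closed points, so they are open immersions. Their images are closed because $Z$ is proper and the targets are separated.
\end{proof}

\section{The moduli space for an arbitrary action}\label{section-general}

Let now $X$ be any curve and $\Gamma$ any finite group of automorphisms of $X$, with quotient $\varpi:X\to Y$. Choose representatives $x_1,\dots,x_r$ of the orbits with non-trivial stabilizer. Let $I_j$ be the stabilizer of $x_j$, let $O_j$ be the completed local ring at $x_j$, and let $\Lambda_j:=O_j\rtimes I_j$ be the \textbf{skew group ring}. A \textbf{$\Lambda_j$-lattice} is a $\Lambda_j$-module which is free of finite rank over $O_j$. The completed stalk $E_j$ at $x_j$ of an equivariant bundle $E$ is an example. By Hilbert's Theorem 90, two $\Lambda_j$-lattices of the same rank become isomorphic over the fraction field of $O_j$.

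\subsection{Equivariant bundles and modules of finite length}

The first lemma is the analogue for bundles of the local-to-global principle of Bertin--M\'ezard \cite{bertin-mezard}.

\begin{lemma}\label{lemma-local-global}
For every equivariant bundle $E$, the morphism $\Def(E)\to\prod_j\Def(E_j)$ is smooth.
\end{lemma}
\begin{proof}
The tangent and obstruction spaces of $\Def(E)$ are the equivariant cohomology groups $H^i_\Gamma(X,\eend E)$ for $i=1,2$. Those of $\Def(E_j)$ are the groups $H^i(I_j,\End_{O_j}E_j)$, compatibly with restriction. For $i>0$, the $i$-th group cohomology sheaf of $\varpi_*\eend E$ is a torsion sheaf on $Y$, and by Shapiro's lemma its space of sections is $\bigoplus_jH^i(I_j,\End_{O_j}E_j)$. Since $Y$ is a curve, the Leray spectral sequence shows that restriction is surjective on tangent spaces and bijective on obstruction spaces. This implies smoothness.
\end{proof}

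The second lemma is modelled on the smoothness of the Abel map for a Gorenstein curve \cite{altman-kleiman}. We drop the index $j$.

\begin{lemma}\label{lemma-torsion}
Let $0\to M\to F\to T\to0$ be an exact sequence of $\Lambda$-modules, with $F=\Lambda^a$ and $T$ of finite length. Then $\Def(M)$ and $\Def(T)$ have the same singularity type.
\end{lemma}
\begin{proof}
Let $\mathfrak Q(A)$ be the set of $A$-flat quotients of the $\Lambda\otimes A$-module $F\otimes A$ which lift $T$. Taking the quotient or the kernel gives morphisms from $\mathfrak Q$ to $\Def(T)$ and to $\Def(M)$. The first is smooth because $F$ is free. We show that the second is smooth too.

Let $A'\to A$ be a surjection whose kernel $\mathfrak a$ is killed by $\mm_{A'}$. Let $M_A\subset F\otimes A$ be the kernel of an element of $\mathfrak Q(A)$, and let $M_{A'}$ be a deformation lifting $M_A$. It is free over $O\otimes A'$, so there is an exact sequence of $I$-modules
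\begin{equation*}
0\to\Hom_O(M,F)\otimes\mathfrak a\to\Hom_{O\otimes A'}(M_{A'},F\otimes A')\to\Hom_{O\otimes A}(M_A,F\otimes A)\to0.
\end{equation*}
The module $F$ is a direct sum of $O$-submodules which $I$ permutes simply transitively. Hence $\Hom_O(M,F)$ is induced from the trivial subgroup and has no higher cohomology. The inclusion $M_A\subset F\otimes A$ therefore lifts to an equivariant map $M_{A'}\to F\otimes A'$. By the local criterion for flatness, this map is injective and its cokernel is $A'$-flat.
\end{proof}

\begin{lemma}\label{lemma-global}
Let $M_j$ be $\Lambda_j$-lattices of the same rank $n$. There is an equivariant bundle $E$ of rank $n$ with $E_j\cong M_j$ for all $j$. If $Y$ has genus $g_Y\ge2$, then $E$ may be chosen to be stable.
\end{lemma}
\begin{proof}
By Hilbert's Theorem 90, we obtain such a bundle $E^0$ by modifying $\oo_X^{\oplus n}$ along the orbits of the $x_j$. Let $\mathcal G$ be the smooth affine group scheme of units of the locally free $\oo_Y$-algebra $(\varpi_*\eend E^0)^\Gamma$. The stack of $\mathcal G$-torsors over $Y$ is algebraic, smooth and locally of finite type \cite[Proposition 1]{heinloth}. Take a smooth morphism to it from a non-empty smooth irreducible variety $S$, and twist $E^0$ by the corresponding torsor. We get a family of equivariant bundles $E^s$, for $s\in S$, all with the prescribed stalks, whose Kodaira--Spencer maps
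\begin{equation*}
T_sS\to H^1\big(Y,(\varpi_*\eend E^s)^\Gamma\big)
\end{equation*}
are surjective.

Let $\mathfrak F$ be the scheme of pairs $(s,F)$, where $0\ne F\subsetneq E^s$ is an invariant subbundle with $\mu(F)\ge\mu(E^s)$. It is open in the $\Gamma$-fixed part of a finite union of relative Quot schemes, so it has finite type. At a closed point $(s,F)$ put $\mathcal N:=\hhom(F,E^s/F)$ and $\mathcal H:=(\varpi_*\mathcal N)^\Gamma$. There is an exact sequence
\begin{equation*}
0\to H^0(Y,\mathcal H)\to T_{(s,F)}\mathfrak F\to T_sS\to H^1_\Gamma(X,\mathcal N).
\end{equation*}
The map $(\varpi_*\eend E^s)^\Gamma\to\mathcal H$ is generically surjective, hence surjective on $H^1$. So the image of the last arrow is the subspace $H^1(Y,\mathcal H)$ of $H^1_\Gamma(X,\mathcal N)$, and
\begin{equation*}
\dim T_{(s,F)}\mathfrak F=\dim S+\deg\mathcal H+(1-g_Y)\rk\mathcal H.
\end{equation*}
Since $\varpi^*\mathcal H$ is a subsheaf of $\mathcal N$ of the same rank, $|\Gamma|\deg\mathcal H\le\deg\mathcal N\le0$. If $g_Y\ge2$ we conclude that $\dim\mathfrak F<\dim S$, so $E^s$ is stable for general $s$.
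\end{proof}

\begin{theorem}\label{th-local}
Assume that $Y$ has genus at least $2$. The singularity types which occur at closed points of the spaces $\Mm^s(X,n,\Gamma)$ with $n$ divisible by $|\Gamma|$ are exactly those of the functors $\prod_j\Def(T_j)$, where each $T_j$ is a $\Lambda_j$-module of finite length, possibly zero.
\end{theorem}
\begin{proof}
Let $E$ be a stable equivariant bundle whose rank $n$ is divisible by $|\Gamma|$. By Hilbert's Theorem 90, $E_j$ embeds in $\Lambda_j^{n/|I_j|}$ with a cokernel $T_j$ of finite length. Lemmas \ref{lemma-local-global} and \ref{lemma-torsion} show that $\Def(E)$ has the singularity type of $\prod_j\Def(T_j)$.

Conversely, given the $T_j$, choose a multiple $n$ of $|\Gamma|$ so large that each $T_j$ is a quotient of $\Lambda_j^{n/|I_j|}$. The kernels are lattices of rank $n$. By Lemma \ref{lemma-global} they are the stalks of a stable equivariant bundle, and the same two lemmas apply.
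\end{proof}

\subsection{Smoothness and Murphy's law}

Let $\nu$ be as in Section \ref{section-main} and put $f_0:=4\nu+4$.

\begin{corollary}\label{cor-general}
Assume that $Y$ has genus at least $2$.
\begin{enumerate}
\item The spaces $\Mm^s(X,n,\Gamma)$ are smooth for all $n$ if and only if the action is tame.
\item Suppose that some stabilizer $I$ has a Sylow $p$-subgroup $P$ of order $q\ge p^{f_0}$ whose non-trivial elements are all conjugate in $I$. Then the singularity type of any $k$-scheme of finite type at any closed point occurs on some $\Mm^s(X,n,\Gamma)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For a stabilizer $I$, write $\Lambda=k[[t]]\rtimes I$. We regard a $k[I]$-module $V$ as a $\Lambda$-module on which $t$ acts by zero, and denote the two deformation functors by $\Def_I(V)$ and $\Def_\Lambda(V)$. Restriction to $k[I]\subset\Lambda$ exhibits the first as a retract of the second.

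(1) If the action is tame, the obstruction spaces in the proof of Lemma \ref{lemma-local-global} vanish. Suppose that $p$ divides $|I|$. Then $k[I]$ has infinite global dimension, so there is a non-zero class in some $\Ext^2(V_1,V_3)$ between finite-dimensional modules. Write it as a Yoneda product $a_2a_1$, with $a_1\in\Ext^1(V_1,V_2)$ and $a_2\in\Ext^1(V_2,V_3)$. The first order deformation $a_1+a_2$ of $V:=V_1\oplus V_2\oplus V_3$ has obstruction $(a_1+a_2)^2=a_2a_1\ne0$. So $\Def_I(V)$ is not smooth, and neither is $\Def_\Lambda(V)$. Now apply Theorem \ref{th-local}.

(2) Like every stabilizer of a point on a curve, $I=P\rtimes C$ with $C$ cyclic of order prime to $p$, and we may choose $t$ so that $C$ acts on it by a faithful character $\psi$. The hypothesis forces $P$ to be elementary abelian, with $C$ transitive on its non-trivial elements. By Schur's lemma $P\cong\F_q$, and $C$ acts through a surjection $C\to\F_q^*$. So $\Aff_q$ is the quotient of $I$ by a normal subgroup of order prime to $p$, and an $\Aff_q$-module has the same deformations over both groups.

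The given singularity occurs at a closed point $[v]$ of a projective scheme $Z$, which we may take as in Section \ref{section-family}. By Lemma \ref{lemma-convex}, $V_v$ is an $\Aff_q$-module for the present value of $q$. As in \eqref{eq-defs}, $\Def_I(V_v)$ is pro-represented by the completed local ring of $Z$ at $[v]$.

Put $i:=2\nu+1$, and let $V'_v$ be the twist of $V_v$ by the automorphism of $\Aff_q$ induced by $a\mapsto a^{p^i}$. It has the same deformation functor, and its weights are those of $V_v$ multiplied by $p^i$. A difference of two distinct weights of $V_v$ is represented by a non-zero integer of absolute value less than $p^i$. For $V'_v$ the absolute value lies in the interval $[p^i,p^{2i})$. Since $q\ge p^{2i+2}$, the two sets of differences are disjoint modulo $q-1$.

The character $\psi$ is non-trivial. Hence for at least one module $V\in\{V_v,V'_v\}$ it is not the ratio of two characters of $C$ occurring in $V$. But $t$ multiplies characters by $\psi$, so it acts by zero on every deformation of $V$. Thus $\Def_\Lambda(V)=\Def_I(V)$, and we conclude by Theorem \ref{th-local}.
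\end{proof}

\begin{remark}
The genus of $Y$ was used only to obtain stability in Lemma \ref{lemma-global}. For the stack of all equivariant bundles, Theorem \ref{th-local} and Corollary \ref{cor-general} hold in any genus. In particular, the stack of $\mathrm{PGL}_2(\F_q)$-equivariant vector bundles over $\PP^1$ satisfies Murphy's law over $k$ whenever $q\ge p^{f_0}$, since the stabilizer of $\infty$ is $\Aff_q$.
\end{remark}

\end{document}
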